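\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: #2.}\ }

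\title{Universal braids for Lefschetz fibrations:\\ from Stokes matrices to free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi : M \to S^2$ be a nontrivial Lefschetz fibration and let $\Br(\pi)$ be the group of braids that lift to $M$. Jackson proved in genus one that the normal core of $\Br(\pi)$ is trivial, and conjectured the same in every genus for fibrations with surjective monodromy. We prove the conjecture with no hypothesis on the monodromy, and in a stronger form that is also new in genus one. Some pseudo-Anosov braid generates a free product with $\Br(\pi)$, so two conjugates of $\Br(\pi)$ already intersect trivially. Over the disk we show that, when the vanishing cycles are connected, either the Hurwitz orbit is finite up to conjugation or the normal core is central.
\end{abstract}

\maketitle
\tableofcontents

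\section{Introduction}\label{sec:intro}

Let $\pi : M \to B$ be a Lefschetz fibration over $B = S^2$ or $B = D^2$ whose fiber $\Sigma$ is a closed surface of genus $g \geq 1$, and let $\Delta \subseteq B$ be its set of $n$ critical values. All fibrations in this paper are relatively minimal and have one node in each singular fiber. We call $\pi$ \emph{nontrivial} if $n>0$. A braid, meaning an element of $\Mod(B,\Delta)$, is \emph{liftable} if it is covered by a fiber-preserving diffeomorphism of $M$ that is the identity over $\partial B$. The liftable braids form a subgroup $\Br(\pi)$, which a change of coordinates on the base replaces by a conjugate. Jackson \cite{Jac26} calls a braid \emph{universal} if it lies in
\[
\Core(\Br(\pi)) = \bigcap_{f \in \Mod(B,\Delta)} f\Br(\pi)f^{-1}.
\]
She proved that this group is trivial for nontrivial genus one fibrations over $S^2$ \cite[Theorem 1.1]{Jac26}. She conjectured that it is trivial in every genus, provided that the monodromy surjects onto $\Mod(\Sigma)$ \cite[Conjecture 2.6]{Jac26}. We prove the following.
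\begin{enumerate}
\item[1.] Over $S^2$ the conjecture holds for every nontrivial fibration, whatever its monodromy group. Moreover, two conjugates of $\Br(\pi)$ suffice to make the intersection trivial.
\item[2a.] Over $D^2$, if the vanishing cycles are connected and the Hurwitz orbit is infinite up to conjugation, then every universal braid is a power of the full twist.
\item[2b.] In genus one, (2a) applies to every fibration over $D^2$ with nonabelian monodromy and at least seven singular fibers. The number seven is sharp.
\end{enumerate}

\para{Universal braids over the sphere}
Write $\PML$ for the space of projective measured laminations.

\begin{theorem}[Two conjugates suffice over $S^2$]\label{thm:main}
Let $\pi : M \to S^2$ be a nontrivial Lefschetz fibration of genus $g \geq 1$. Then some nonempty open subset of $\PML(S^2 \setminus \Delta)$ has pairwise disjoint translates under the elements of $\Br(\pi)$, and there is a pseudo-Anosov $f \in \Mod(S^2,\Delta)$ such that
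\[
\langle \Br(\pi), f\rangle = \Br(\pi) * \langle f \rangle .
\]
In particular $\Br(\pi) \cap f \Br(\pi) f^{-1} = 1$, the group $\Core(\Br(\pi))$ is trivial, and $\Br(\pi)$ has infinite index.
\end{theorem}

One conjugate does not suffice in general: in genus one, for example, $\Br(\pi)$ contains half-twists. We deduce Theorem~\ref{thm:main} from a statement about the monodromy representation $\phi_\pi : \pi_1(S^2 \setminus \Delta) \to \Mod(\Sigma)$. Call an element of $\pi_1(S^2\setminus\Delta)$ \emph{peripheral} if it is conjugate to a power, possibly trivial, of a simple loop around one critical value.

\begin{theorem}[Pseudo-Anosov monodromy along prescribed loops]\label{thm:loops}
Let $\pi : M \to S^2$ be a nontrivial Lefschetz fibration of genus $g \geq 1$, and let $\mathcal W \subseteq \pi_1(S^2 \setminus \Delta)$ be a finite set of non-peripheral elements. There is a braid $f$ such that $\phi_\pi(f_* w)$ is pseudo-Anosov (Anosov if $g=1$) for every $w \in \mathcal W$.
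\end{theorem}

For example, $\pi$ has a monodromy factorization in which every two vanishing cycles fill the fiber. The proofs have three stages.
\begin{enumerate}
\item The relation $T_1 \cdots T_n = 1$ among the Dehn twists forces a certain quadratic form to be indefinite. This yields two vanishing cycles that meet at least three times, and then two that fill $\Sigma$.
\item Repeated twisting spreads the resulting pseudo-Anosov monodromy from one loop to any finite set of non-peripheral loops. This proves Theorem~\ref{thm:loops}.
\item Choose a pants decomposition of $S^2\setminus\Delta$ whose cuffs have pseudo-Anosov monodromy. Curves close to it in $\PML$ have monodromy with large translation length on the curve graph of $\Sigma$. Liftable braids preserve this length, which leads to the open set in Theorem~\ref{thm:main}.
\end{enumerate}

\para{Universal braids over the disk}
Here $\Mod(D^2,\Delta)$ is the braid group $B_n$, and for $n\geq3$ its center $Z(B_n)$ is generated by the full twist. A tuple of curves is \emph{connected} if it cannot be split into two nonempty families, each disjoint from the other. Let $I(\pi)$ be the supremum of the geometric intersection numbers $i(\nu_j,\nu_k)$ over all tuples $(\nu_1,\dots,\nu_n)$ of vanishing cycles in the Hurwitz orbit of $\phi_\pi$.

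\begin{theorem}[A dichotomy over $D^2$]\label{thm:disk}
Let $\pi : M \to D^2$ be a Lefschetz fibration of genus $g \geq 1$ with $n \geq 3$ singular fibers and connected vanishing cycles.
\begin{enumerate}
\item If $I(\pi) \geq 3$, then $I(\pi) = \infty$ and $\Core(\Br(\pi)) = \Br(\pi) \cap Z(B_n)$. If the boundary monodromy is not central in the monodromy group, then the core is the intersection of two conjugates of $\Br(\pi)$.
\item If $I(\pi) \leq 2$, then the Hurwitz orbit is finite up to conjugation. If also two entries of some tuple in the orbit meet at most once, then $\Core(\Br(\pi))$ is not central.
\end{enumerate}
\end{theorem}

The full twist acts by conjugating by the boundary monodromy $P$. So in case (1) the core is generated by the $r$-th power of the full twist, where $r$ is the order of $P$ modulo the center of the monodromy group, and it is trivial if that order is infinite. For disconnected vanishing cycles the core is never central (Remark~\ref{rem:disconnected}). Whether the core is central is thus decided in all but one borderline case, which we leave open (Question~\ref{q:border}). That case does not occur in genus one.

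\begin{corollary}[Genus one over $D^2$]\label{cor:genus-one}
Let $\pi : M \to D^2$ be a genus one Lefschetz fibration with $n \geq 3$ singular fibers and nonabelian monodromy. Then $\Core(\Br(\pi))$ is central if and only if $I(\pi) \geq 3$. This always holds when $n \geq 7$. It fails for the vanishing cycles $(\alpha,\beta,\alpha,\beta,\alpha,\beta)$ with $i(\alpha,\beta) = 1$.
\end{corollary}

\para{Relationship to previous work}
The closest results are Jackson's. Her genus one theorem rests on Moishezon's classification, a computer-assisted choice of pants decomposition, and a Zariski density criterion of Coccia--Litt for $\SL_2$-character varieties. Our proof uses none of these, but the idea of seeking a pants decomposition with loxodromic cuffs is taken from hers. That idea also appears in work of Gallo--Kapovich--Marden \cite{GKM}. In \cite{Jac25}, Jackson proved that $\Br(\pi)$ has infinite index over $S^2$ in genus one, for self-fiber sums, and for holomorphic genus two fibrations with nonseparating vanishing cycles. Theorem~\ref{thm:main} gives infinite index in all cases. Over $D^2$, \cite[Theorem 1.4]{Jac26} computes the core for the genus one fibrations in which $\Br(\pi)$ has finite index.

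Several of our tools are adapted from elsewhere. The link between finite braid orbits and positive semidefinite Stokes matrices is studied by Stefanov \cite{Ste}, and the passage from a negative principal minor to an eigenvalue off the unit circle is used by Whang \cite[Section 3]{Wha}. Lemma~\ref{lem:baumslag} is a well-known geometric form of a lemma of Baumslag \cite{Bau}, and combining it with Dehn twists is standard in the theory of limit groups. Our open set in $\PML$ is modeled on the domains of discontinuity of Masur \cite{Mas} and McCarthy--Papadopoulos \cite{MP}.

\para{Organization of the paper}
Section~\ref{sec:prelim} collects background on Hurwitz moves and curve graphs. Section~\ref{sec:filling} produces a filling pair of vanishing cycles. Theorems~\ref{thm:loops} and~\ref{thm:main} are proved in Section~\ref{sec:sphere}, and Theorem~\ref{thm:disk} and Corollary~\ref{cor:genus-one} in Section~\ref{sec:disk}.

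\section{Hurwitz moves and the curve graph}\label{sec:prelim}

\subsection{Tuples of curves}
A \emph{curve} is an isotopy class of essential simple closed curves. All Dehn twists $T_\nu$ have the handedness of the local monodromy. Let $F_m$ be the fundamental group of the $m$-punctured disk, based on the boundary, with standard generators $\gamma_1,\dots,\gamma_m$. Put $c_j = \gamma_1\cdots\gamma_j$. We identify a tuple $(\nu_1,\dots,\nu_m)$ of curves in $\Sigma$ with the homomorphism
\[
\phi : F_m \to \Mod(\Sigma), \qquad \gamma_i \mapsto T_i := T_{\nu_i},
\]
and call $P = \phi(c_m)$ its \emph{product}. The group $B_m$ acts on tuples by precomposition, with a standard generator replacing $(\nu_i,\nu_{i+1})$ by $(T_i\nu_{i+1},\nu_i)$. Tuples in the same orbit are \emph{equivalent}. They have the same product, and their twists generate the same group. We use two kinds of moves.
\begin{enumerate}[label=(H\arabic*)]
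\item Any set of entries can be moved, unchanged and in order, to the front or to the end of the tuple.
\item For $i \leq j$, any power of $T_i \cdots T_j$ can be applied to $\nu_i,\dots,\nu_j$, leaving the other entries unchanged.
\end{enumerate}
By theorems of Moishezon and Matsumoto (see \cite[Theorem 2.1]{Jac25}), $\Br(\pi)$ is the stabilizer of $\phi_\pi$ when $B = D^2$, and of its conjugacy class when $B = S^2$. Our statements are invariant under conjugating $\Br(\pi)$, so we may always replace $\phi_\pi$ by an equivalent tuple.

A connected tuple with $m \geq 2$ \emph{fills} a connected subsurface $Y \subseteq \Sigma$: put the curves in minimal position, take a regular neighborhood, and add the complementary disks. Each entry is non-peripheral in $Y$. Equivalent tuples are also connected and fill the same $Y$.

\subsection{The curve graph}
Fix such a subsurface $Y$, possibly $\Sigma$ itself. Let $X$ be its curve graph, which is the Farey graph in the lowest complexity cases. Let $G \leq \Mod(\Sigma)$ be the group of mapping classes supported in $Y$, and write $\tau(h) = \lim d(x,h^kx)/k$ for translation length on $X$. Call $h \in G$ \emph{loxodromic} if it is pseudo-Anosov (or Anosov) on the interior of $Y$, and \emph{periodic} if it has finite order there. We use the following facts.

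\begin{enumerate}[label=(C\arabic*)]
\item The graph $X$ is Gromov hyperbolic, and $\tau(h)>0$ if and only if $h$ is loxodromic \cite{MM1}. A loxodromic $h$ fixes exactly two points $h^+,h^- \in \partial X$.
\item Let $E(h) \leq G$ be the stabilizer of the set $\{h^\pm\}$. Its image in the mapping class group of the interior of $Y$ is virtually cyclic, and two loxodromic elements have equal or disjoint fixed sets \cite{BF}.
\item Suppose $\alpha,\beta$ fill $Y$ and $k = i(\alpha,\beta)$. Thurston's construction \cite[Section 14.1]{FM} gives a flat structure whose horizontal and vertical foliations are single annuli with cores $\alpha$ and $\beta$. The twists $T_\alpha,T_\beta$ are affine with derivatives $\left(\begin{smallmatrix}1&\pm k\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\mp k&1\end{smallmatrix}\right)$, and a word in them is loxodromic exactly when its derivative is hyperbolic. So $T_\alpha T_\beta$ is loxodromic if and only if $k \geq 3$. In that case the matrices uniformize a pair of pants with two cusps and a funnel, so every word not conjugate to a power of a generator is loxodromic.
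\item A curve in $\Sigma$ that cannot be isotoped off $Y$ has a \emph{projection} to $X$. This is a nonempty set of uniformly bounded diameter, and is the curve itself if the curve lies in $Y$. The distance between the projections of two curves is bounded above in terms of their intersection number \cite[Section 2]{MM2}.
\end{enumerate}
By (C2), if $a \notin E(h)$ then $a\{h^\pm\}$ is disjoint from $\{h^\pm\}$. Two further consequences of (C2) will be used often.
\begin{enumerate}[label=(E\arabic*)]
\item Every element of $E(h)$ is periodic, or loxodromic with fixed set $\{h^\pm\}$. In particular $E(h)$ contains no nonzero power of a twist about a non-peripheral curve of $Y$.
\item If $[h,aha^{-1}]$ is loxodromic, then $a \notin E(h)$. Indeed, for $a \in E(h)$ both $h$ and $aha^{-1}$ fix $h^+$ and $h^-$, and the end-preserving subgroup of a virtually cyclic group has finite commutator subgroup.
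\end{enumerate}

\begin{lemma}[Baumslag's lemma]\label{lem:baumslag}
Let $\mathcal A, \mathcal H \subseteq G$ be finite, with every element of $\mathcal H$ loxodromic. There are $K,\varepsilon > 0$ with the following property. Suppose
\[
w = a_1h_1^{k_1}\cdots a_rh_r^{k_r}, \qquad a_i \in \mathcal A,\quad h_i \in \mathcal H,\quad |k_i| \geq K,
\]
where $r\geq1$ and $a_i\{h_i^\pm\} \cap \{h_{i-1}^\pm\} = \emptyset$ for all $i$ modulo $r$. Then $\tau(w) \geq \varepsilon\sum |k_i|$.

Moreover, if $h$ is loxodromic and $a,a' \notin E(h)$, then the two fixed points of $ah^ka'h^{-k}$ tend to $ah^+$ and $h^+$ as $k \to +\infty$.
\end{lemma}

\begin{proof}
Fix $o \in X$. Put $x_0=o$ and $x_i = a_1h_1^{k_1}\cdots a_ih_i^{k_i}o$ for $1\leq i\leq r$, and extend by $x_{i+r} = wx_i$. In terms of Gromov products,
\[
d(x_{i-1},x_i) \geq |k_i|\tau(h_i) - d(o,a_io), \qquad
(x_{i-1}\cdot x_{i+1})_{x_i} = \bigl(h_i^{-k_i}a_i^{-1}o \cdot a_{i+1}h_{i+1}^{k_{i+1}}o\bigr)_o .
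\]
The two points on the right lie on quasigeodesics from a finite list, and these have no common endpoint. So the products are bounded by a constant $C$ depending only on $\mathcal A$ and $\mathcal H$. Let $\delta$ be the constant in the four-point condition for $X$. Choose $K$ so that $d(x_{i-1},x_i)$ exceeds both $4(C+\delta)$ and $|k_i|\tau(h_i)/2$.

We claim that $(x_p\cdot x_{i+1})_{x_i} \leq C+\delta$ for $p<i$. This holds for $i = p+1$. If it holds for $i-1$, then
\[
(x_p\cdot x_{i-1})_{x_i} = d(x_{i-1},x_i) - (x_p \cdot x_i)_{x_{i-1}} > C+\delta.
\]
The inequality $C \geq \min\{(x_{i-1}\cdot x_p)_{x_i},(x_p\cdot x_{i+1})_{x_i}\} - \delta$ then gives the claim for $i$. Hence $d(x_0,x_N) \geq \frac12\sum_{i=1}^N d(x_{i-1},x_i)$, which proves the first statement.

The claim also holds for the reversed sequence. So $(x_{\pm1}\cdot x_{\pm N})_o \geq d(o,x_{\pm1}) - C - \delta$ for all $N \geq 1$. For $w = ah^ka'h^{-k}$ we have $x_1 = ah^ko \to ah^+$ and $x_{-1} = h^k(a')^{-1}o \to h^+$. The second statement follows.
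\end{proof}

\section{Filling pairs of vanishing cycles}\label{sec:filling}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:pair}
The vanishing cycles of a nontrivial Lefschetz fibration over $S^2$ are equivalent to a tuple in which $\nu_1,\nu_2$ fill $\Sigma$ and $i(\nu_1,\nu_2) \geq 3$.
\end{proposition}

We quote three facts about a nontrivial Lefschetz fibration over $S^2$. The first two are clear when $g = 1$.
\begin{enumerate}[label=(L\arabic*)]
\item Some vanishing cycle is nonseparating \cite[Corollary 1.3]{Smi99}.
\item No curve is invariant under the monodromy group \cite[Theorem 1.3]{Smi01}. Hence the vanishing cycles are connected and fill $\Sigma$, since otherwise a boundary curve of a connected piece would be invariant.
\item There are $n \geq 5$ singular fibers. For $g \leq 2$ see \cite[Lemma 3, Proposition 4]{KO}. For $g \geq 3$ this follows from the bound $n \geq (8g-3)/5$ of \cite[Theorem 21]{BK}.
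\end{enumerate}

\subsection{The quadratic form of a tuple}
Orient the curves of a tuple, and let $v_i \in V = H_1(\Sigma;\R)$ be their classes. Choose the sign of the intersection form $\omega$ so that $T_ix = x + \omega(x,v_i)v_i$. Let $Q$ be the symmetric matrix with
\[
Q_{ii} = 1, \qquad Q_{ij} = \tfrac12\,\omega(v_i,v_j) \quad (i<j).
\]
For a set of indices $J$, let $Q_J$ be the principal submatrix, and let $P_J$ be the product of the $T_j$ with $j \in J$, in increasing order. The next lemma is a form of the classical Coxeter identity.

\begin{lemma}\label{lem:det}
On $V$ we have $\det(1+P_J) = 4^g \det Q_J$.
\end{lemma}

\begin{proof}
We may assume $J = \{1,\dots,m\}$. Let $A$ be the upper triangular unipotent matrix with $A_{ij} = \omega(v_i,v_j)$ for $i<j$, the \emph{Stokes matrix} of the tuple. Define $\iota : \R^m \to V$ by $\iota(t) = \sum t_iv_i$, and $\theta : V \to \R^m$ by $\theta(x)_i = \omega(x,v_i)$. Then $\theta\iota = A^T - A$. Applying $T_m,\dots,T_1$ in turn gives $Px = x+\iota(t)$, where $t_i = \omega(x+\sum_{j>i}t_jv_j,\,v_i)$. This says that $At = \theta(x)$. Therefore
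\begin{equation}\label{eq:product}
P = 1+\iota A^{-1}\theta,
\end{equation}
and $\det(1+P) = 4^g\det(1+\frac12A^{-1}\theta\iota) = 4^g\det(A+\frac12(A^T-A)) = 4^g\det Q$.
\end{proof}

The eigenvalues of $Q_J$ have mean $1$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:amgm}
\text{if $Q_J$ is positive semidefinite and $\det Q_J = 1$, then $Q_J = \Id$.}
\end{equation}

\begin{lemma}\label{lem:three}
Suppose $T_1\cdots T_n = 1$ and some $\nu_i$ is nonseparating. Then the tuple is equivalent to one with $i(\nu_1,\nu_2) \geq 3$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:det} gives $\det Q = 1$. Suppose $Q$ is positive semidefinite. Then $A = \Id$ by \eqref{eq:amgm}, and \eqref{eq:product} gives
\[
0 = \omega(x,Px) = \sum_i \omega(x,v_i)^2 \qquad\text{for all } x \in V.
\]
So every $v_i$ vanishes, contrary to hypothesis.

Hence some principal minor $\det Q_J$ is negative. Then $\det(1+P_J)<0$, so $R = P_J$ has an eigenvector $u \in V$ with real eigenvalue $\lambda<-1$. By (H1) we may assume $J = \{1,\dots,r\}$. Then $R^{-1} = T_{r+1}\cdots T_n$.

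Choose $y\in V$ with $\omega(u,y) \neq 0$, and put $u' = (R^{-1}-1)y$. The vector $u$ lies in the image of $R-1$, and so in the span of $v_1,\dots,v_r$. The vector $u'$ lies in the span of $v_{r+1},\dots,v_n$. Since
\[
\omega(R^ku,u') = \lambda^k(\lambda-1)\,\omega(u,y)
\]
is unbounded, so is $\omega(R^kv_i,v_j)$ for some $i \leq r<j$. By (H2) and (H1), the curves $R^k\nu_i$ and $\nu_j$ are the first two entries of an equivalent tuple.
\end{proof}

\subsection{Enlarging a pair}

\begin{lemma}\label{lem:grow}
Suppose a connected tuple fills $Y$ and has $i(\nu_1,\nu_2) \geq 3$. Then it is equivalent to a tuple in which $\nu_1,\nu_2$ fill $Y$ and $i(\nu_1,\nu_2) \geq 3$.
\end{lemma}

\begin{proof}
The \emph{complexity} of a subsurface is the largest number of distinct, disjoint, non-peripheral curves in it. Among the equivalent tuples with $i(\nu_1,\nu_2) \geq 3$, choose one for which the subsurface $Z$ filled by $\nu_1,\nu_2$ has maximal complexity. Suppose $Z \neq Y$. Since the tuple is connected, some $\nu_j$ with $j \geq 3$ crosses a component $\eta$ of $\partial Z$.

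By (C3), $\psi = T_1T_2$ is loxodromic on $Z$. In the curve graph of $Z$, the distance from $\psi^k\nu_1$ to the projection of $\nu_j$ therefore tends to infinity. By (C4), for large $k$ we have $i(\psi^k\nu_1,\nu_j) \geq 3$, and every curve disjoint from both $\psi^k\nu_1$ and $\nu_j$ can be isotoped off $Z$.

Let $Z'$ be the subsurface filled by $\psi^k\nu_1$ and $\nu_j$. Then $\partial Z'$ can be isotoped off $Z$. As $\psi^k\nu_1$ is non-peripheral in both subsurfaces, $Z \subseteq Z'$ up to isotopy. The curve $\eta$ crosses $\nu_j$, so it is non-peripheral in $Z'$. Thus $Z'$ has larger complexity than $Z$. By (H2) and (H1), the curves $\psi^k\nu_1$ and $\nu_j$ are the first two entries of an equivalent tuple. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Apply Lemma~\ref{lem:three} using (L1), and then Lemma~\ref{lem:grow} using (L2).
\end{proof}

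\section{Pseudo-Anosov monodromy and universal braids over the sphere}\label{sec:sphere}

In this section $Y$ is fixed, and all tuples consist of non-peripheral curves in $Y$. The case $Y = \Sigma$ suffices for the sphere, and the general case is needed for the disk. Call a tuple \emph{large} if it is equivalent to one in which $T_1T_2$ is loxodromic. By (H1), it is enough that $T_iT_j$ be loxodromic for some $i<j$.

\subsection{Making loops loxodromic}

\begin{lemma}\label{lem:offaxis}
Let $(\nu_1,\dots,\nu_m)$ be large with $m \geq 3$, and suppose its product $P$ is not central in $\langle T_1,\dots,T_m\rangle$. Then it is equivalent to a tuple in which $\psi = T_{m-1}T_m$ is loxodromic and $P \notin E(\psi)$.
\end{lemma}

\begin{proof}
Suppose not. By (H1), $P \in E(T_iT_j)$ whenever $T_iT_j$ is loxodromic, for all $i<j$ and all equivalent tuples. Pass to a tuple in which $\chi = T_1T_2$ is loxodromic, and let $j \geq 3$. By (H2),
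\[
\psi_k = \chi^kT_2\chi^{-k}\,T_j
\]
is the product of the second and $j$-th twists of an equivalent tuple. By (E1) and Lemma~\ref{lem:baumslag}, $\psi_k$ is loxodromic for large $k$, and its fixed points tend to $\chi^+$ and $T_j^{-1}\chi^+$. So $P$ preserves both $\{\chi^+,T_j^{-1}\chi^+\}$ and $\{\chi^+,\chi^-\}$. These three points are distinct, so $P$ fixes each of them. By (E1), $P$ is periodic. Also, for large $k$ it cannot exchange the fixed points of $\psi_k$, since it does not exchange their limits.

We claim that a periodic element $P$ that fixes both fixed points of a loxodromic $T_\alpha T_\beta$ must fix $\alpha$ and $\beta$. By (C2) it commutes with a power of $T_\alpha T_\beta$ on the interior of $Y$, so it preserves each invariant foliation. Being periodic, it preserves their transverse measures. These measured foliations are linear in the flat structure of (C3), and they determine that structure. So $P$ is represented by an affine map with derivative $\pm\Id$. Such a map preserves the horizontal and vertical annuli, which proves the claim.

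Applying the claim to $\chi$ and to $\psi_k$ shows that $P$ fixes $\nu_1$, $\nu_2$ and $\nu_j$. As $j$ was arbitrary, $P$ commutes with every $T_i$, a contradiction.
\end{proof}

Call $w \in F_m$ \emph{peripheral} if it is conjugate to a power of one of $\gamma_1,\dots,\gamma_m,c_m$.

\begin{proposition}\label{prop:loops}
Let $(\nu_1,\dots,\nu_m)$ be large, with product $P$ not periodic. Let $\mathcal W \subseteq F_m$ be a finite set of non-peripheral elements. Then there is an equivalent tuple $\phi$ such that $\phi(w)$ is loxodromic for all $w \in \mathcal W$.
\end{proposition}

\begin{proof}
We induct on $m$. For $m = 2$ the product $T_1T_2$ is loxodromic, so $\nu_1,\nu_2$ fill $Y$ and (C3) applies. Let $m \geq 3$, and write $c = c_{m-1} = c_m\gamma_m^{-1}$. Then
\[
F_m = F_{m-1} *_{\langle c\rangle} \Pi, \qquad \Pi = \langle c,\gamma_m\rangle = \langle c_m\rangle * \langle\gamma_m\rangle .
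\]
After conjugating, each $w \in \mathcal W$ lies in one of the two factors or has the form
\begin{equation}\label{eq:normal}
w = a_1b_1\cdots a_rb_r, \qquad a_i \in F_{m-1}\setminus\langle c\rangle,\quad b_i \in \Pi\setminus\langle c\rangle .
\end{equation}
Let $\mathcal W'$ consist of $\mathcal W \cap F_{m-1}$ and all the commutators $[c,a_ica_i^{-1}]$. Let $\mathcal W''$ consist of $c$, the set $\mathcal W \cap \Pi$, and all the commutators $[c,b_icb_i^{-1}]$. These commutators are nontrivial, because $\langle c\rangle$ is a maximal cyclic subgroup of each free factor of the amalgam. They are null-homologous, so they are not peripheral in their factors. We now modify the tuple three times, always writing $\phi$ for the current tuple.

\step{1}{The factor $\Pi$}
The product $P$ is not central in $\langle T_1,\dots,T_m\rangle$, since otherwise it would fix curves that fill $Y$ and so be periodic. By Lemma~\ref{lem:offaxis} we may assume that $\psi = T_{m-1}T_m$ is loxodromic and $P \notin E(\psi)$. No nonzero power of $P$ lies in $E(\psi)$ either. By (E1) such a power would be loxodromic with fixed set $\{\psi^\pm\}$, and $P$ commutes with it.

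Use (H2) to apply $\psi^k$ to the last two entries. Each element of $\mathcal W''$ is conjugate to a word $\prod_i c_m^{e_i}\gamma_m^{f_i}$ with nonzero exponents, and this word is now sent to
\[
\prod_i P^{e_i}\,\psi^k\,T_m^{f_i}\,\psi^{-k}.
\]
For large $k$ these elements are loxodromic, by (E1) and Lemma~\ref{lem:baumslag}. So is $T_{m-2}\psi^kT_{m-1}\psi^{-k}$. Fix such a $k$.

\step{2}{The factor $F_{m-1}$}
The first $m-1$ entries now form a large tuple whose product $h = \phi(c)$ is loxodromic. Conjugates of nonzero powers of $c$ thus have loxodromic image, and the other elements of $\mathcal W'$ are non-peripheral in $F_{m-1}$. By induction, a braid in $B_{m-1}$ makes $\phi(w)$ loxodromic for all $w \in \mathcal W'$. This braid fixes $c$ and $\gamma_m$, so it does not change $\phi$ on $\Pi$.

\step{3}{Twisting along $c$}
By (E2), no $\phi(a_i)$ or $\phi(b_i)$ lies in $E(h)$. Use (H2) to apply $h^k$ to the first $m-1$ entries. This conjugates $\phi$ on $F_{m-1}$ and does not change it on $\Pi$. So the elements of $\mathcal W$ that lie in a factor keep loxodromic images. The element \eqref{eq:normal} is sent to $\prod_i h^k\phi(a_i)h^{-k}\phi(b_i)$, which is loxodromic for large $k$ by Lemma~\ref{lem:baumslag}.
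\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Take $Y = \Sigma$. By Proposition~\ref{prop:pair} and (C3) we may assume that $T_1T_2$ is loxodromic. Identify $\pi_1(S^2\setminus\Delta)$ with $F_{n-1}$, so that $c_{n-1} = \gamma_n^{-1}$. The tuple $(\nu_1,\dots,\nu_{n-1})$ is large, and its product $T_n^{-1}$ is not periodic. Apply Proposition~\ref{prop:loops}.
\end{proof}

\subsection{A wandering set of laminations}
Let $m \geq 3$, and let $S$ be the interior of the $m$-punctured disk. This is a sphere with $m+1$ punctures. Give it a complete hyperbolic metric of finite area, with length function $\ell$. The geodesics representing $c_2,\dots,c_{m-1}$ are the cuffs of a pants decomposition of $S$. The pairs of pants have fundamental groups $\langle c_{j-1},\gamma_j\rangle$ for $2 \leq j \leq m$. For a curve $\alpha$ in $S$, the number $\tau(\phi(\alpha))$ is well defined and depends on $\phi$ only up to conjugation in $G$.

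\begin{proposition}\label{prop:proper}
Suppose $\phi(c_j)$ is loxodromic for $2 \leq j \leq m-1$. Then there is a nonempty open set $U \subseteq \PML(S)$ such that, for each $L$, only finitely many curves $\alpha \in U$ satisfy $\tau(\phi(\alpha)) \leq L$.
\end{proposition}

\begin{proof}
Let $\mu = c_2+\dots+c_{m-1}$, viewed as a measured lamination. We show that a small neighborhood of $[\mu]$ works.

\step{1}{Curves near $\mu$ cross the cuffs at small angles}
Let $\vartheta>0$. We claim that $[\mu]$ has a neighborhood $U$ in which no curve crosses a cuff at an angle of at least $\vartheta$. Otherwise some sequence of curves with such crossings converges to $[\mu]$. A Hausdorff limit of a subsequence is a geodesic lamination that contains every cuff and also has a leaf transverse to a cuff. This is impossible.

\step{2}{A normal form}
Let $\alpha \in U$ be a curve other than a cuff. The cuffs cut $\alpha$ into simple arcs. Each of these is homotopic, with endpoints sliding on the cuffs, to one of the finitely many simple geodesic arcs in a pair of pants that meet the cuffs orthogonally. So $\alpha$ is freely homotopic to a concatenation $s_1u_1\cdots s_ru_r$, where the $s_i$ are such orthogonal arcs and the $u_i$ are geodesic paths along cuffs.

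All the $u_i$ are long when $\vartheta$ is small. To see this, let $l_-,l,l_+$ be three lifts of cuffs crossed consecutively by a lift of $\alpha$. The corresponding $u_i$ lifts to the segment of $l$ between the feet of the common perpendiculars to $l_-$ and $l_+$. Up to deck transformations, only finitely many triples have this segment shorter than a given bound. In each triple the three geodesics have disjoint closures and $l$ separates the other two. So geodesics that meet both $l_-$ and $l_+$ cross $l$ at angles bounded away from zero.

Choose a base point on each cuff, and close up each $s_i$ by bounded paths along the cuffs. Then $\alpha$ is conjugate in $F_m$ to
\begin{equation}\label{eq:word}
a_1x_1^{k_1}\cdots a_rx_r^{k_r}, \qquad x_i \in \{c_2,\dots,c_{m-1}\}.
\end{equation}
Here $a_i$ depends only on the oriented arc $s_i$, and so lies in a fixed finite set. Given $K$, we have $|k_i| \geq K$ for all $i$ once $\vartheta$ is small enough.

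\step{3}{Applying Lemma~\ref{lem:baumslag}}
In a pair of pants there is one class of essential simple arc joining any two boundary components, equal or not. Suppose $s_i$ lies in the pair of pants with group $\langle c_{j-1},\gamma_j\rangle$. Then, up to order and simultaneous conjugation, the pair $(x_{i-1},\,a_ix_ia_i^{-1})$ is
\[
(c_{j-1},c_j) \qquad\text{or}\qquad (x,\gamma_jx\gamma_j^{-1}) \text{ with $x\in\{c_{j-1},c_j\}$ a cuff.}
\]
If the images under $\phi$ of the two elements had a common fixed point, then by (C2) they would have the same fixed set. In either case $T_j$ would preserve that set, contrary to (E1). So Lemma~\ref{lem:baumslag} applies to the image of \eqref{eq:word} when $\vartheta$ is small, and gives $\tau(\phi(\alpha)) \geq \varepsilon\sum|k_i|$. Only finitely many words \eqref{eq:word} have $\sum|k_i| \leq L/\varepsilon$.
\end{proof}

The next lemma uses standard facts about the action of $\Mod(S)$ on $\PML(S)$; see \cite{MP,Iva}. Length and intersection number are continuous on measured laminations. Pseudo-Anosov elements act with north--south dynamics, and their pairs of fixed points are dense in $\PML(S)^2$. If $[\lambda]$ is such a fixed point and $i(\lambda,\eta) = 0$ with $\eta\neq0$, then $[\eta] = [\lambda]$.

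\begin{lemma}\label{lem:wander}
Let $\Lambda \leq \Mod(S)$ be a finite-index subgroup that acts faithfully on the set of curves, and let $H \leq \Lambda$. Suppose that every $H$-orbit of curves meets a fixed nonempty open set $U \subseteq \PML(S)$ in a finite set. Then there is a nonempty open set $W$ with $hW \cap W = \emptyset$ for all $h \in H\setminus\{1\}$. Moreover, $\langle H,f\rangle = H * \langle f\rangle$ for some pseudo-Anosov $f \in \Lambda$.
\end{lemma}

\begin{proof}
A finite set of curves filling $S$ has finite stabilizer. By faithfulness we can enlarge one to a finite set $\mathcal D$ whose pointwise stabilizer in $\Lambda$ is trivial. Let $[\lambda] \in U$ be a fixed point of a pseudo-Anosov element, with $\ell(\lambda) = 1$.

We claim that $[\lambda]$ has an open neighborhood $W_0$ such that $hW_0 \cap W_0 \neq \emptyset$ for only finitely many $h \in H$. Otherwise there are distinct $h_s \in H$ and laminations $\lambda_s$ such that both $[\lambda_s]$ and $[h_s\lambda_s]$ converge to $[\lambda]$. Pass to a subsequence, replace $(h_s,\lambda_s)$ by $(h_s^{-1},h_s\lambda_s)$ if necessary, and rescale, so that $1 = \ell(\lambda_s) \leq \ell(h_s\lambda_s)$. After passing to a further subsequence, there is $\alpha \in \mathcal D$ such that the curves $h_s\alpha$ are distinct and $h_s\alpha/\ell(h_s\alpha)$ converges to some $\eta$. Then $\ell(h_s\alpha) \to \infty$, so
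\[
i(\eta,\lambda) = \lim_s \frac{i(h_s\alpha,h_s\lambda_s)}{\ell(h_s\alpha)\,\ell(h_s\lambda_s)} = \lim_s \frac{i(\alpha,\lambda_s)}{\ell(h_s\alpha)\,\ell(h_s\lambda_s)} = 0 .
\]
Thus $[\eta] = [\lambda]$, and infinitely many of the curves $h_s\alpha$ lie in $U$. This contradiction proves the claim.

Next, the fixed set of a nontrivial $h \in \Lambda$ is nowhere dense. Indeed, suppose $h$ fixes a nonempty open set $O$ pointwise. A high power $p \in \Lambda$ of a pseudo-Anosov element with attracting point in $O$ carries $\mathcal D$ into $O$. Then $p^{-1}hp$ fixes $\mathcal D$ pointwise, so $h = 1$. Consequently some point of $W_0$ is moved by each of the finitely many nontrivial $h\in H$ in the claim. A small neighborhood $W\subsetneq W_0$ of that point has the required property.

Finally, choose a pseudo-Anosov element with both fixed points in $W$. A high power $f \in \Lambda$ of it satisfies $f^k(\PML(S)\setminus W) \subseteq W$ for all $k \neq 0$. The ping-pong lemma gives $\langle H,f\rangle = H * \langle f\rangle$.
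\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $Y = \Sigma$ and $m = n-1$, and identify $S^2\setminus\Delta$ with $S$. Since $n \geq 5$ by (L3), the group $\Lambda = \Mod(S^2,\Delta)$ acts faithfully on curves \cite[Section 3.4]{FM}. By Theorem~\ref{thm:loops} we may assume that $\phi_\pi(c_j)$ is loxodromic for $2 \leq j \leq n-2$. Let $U$ be given by Proposition~\ref{prop:proper}.

The group $H = \Br(\pi)$ preserves the conjugacy class of $\phi_\pi$, so the function $\alpha \mapsto \tau(\phi_\pi(\alpha))$ is constant on $H$-orbits of curves. Each orbit therefore meets $U$ in a finite set. Lemma~\ref{lem:wander} gives the open set and the free product. In $H * \langle f\rangle$ we have $H \cap fHf^{-1} = 1$, and the cosets $f^kH$ are distinct.
\end{proof}

\section{Universal braids over the disk}\label{sec:disk}

\subsection{Proof of the dichotomy}
Let $\pi : M \to D^2$ be as in Theorem~\ref{thm:disk}. Let $Y$ be the subsurface filled by its vanishing cycles, and let $P$ be the boundary monodromy. The core of $\Br(\pi)$ consists of the braids that fix every tuple in the Hurwitz orbit, and it always contains $\Br(\pi) \cap Z(B_n)$.

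\begin{proof}[Proof of part (1) of Theorem~\ref{thm:disk}]
By Lemma~\ref{lem:grow} we may assume that $\chi = T_1T_2$ is loxodromic. Then $i(\chi^k\nu_2,\nu_3) \to \infty$ by (C4), so $I(\pi) = \infty$.

\medskip\noindent\textbf{Case 1: $P$ is not central in the monodromy group.}
By Lemma~\ref{lem:offaxis} we may assume instead that $\psi = T_{n-1}T_n$ is loxodromic and $P \notin E(\psi)$. Apply $\psi^k$ to the last two entries. For large $k$, Lemma~\ref{lem:baumslag} shows that
\[
P\psi^kT_n^{-1}\psi^{-k} \qquad\text{and}\qquad T_{n-2}\psi^kT_{n-1}\psi^{-k}
\]
are loxodromic. So the first $n-1$ entries now form a large tuple with loxodromic product. Applying Proposition~\ref{prop:loops} to them makes $\phi_\pi(c_j)$ loxodromic for all $2 \leq j \leq n-1$.

Let $S$ be the interior of $D^2\setminus\Delta$. The group $\Lambda = B_n/Z(B_n)$ is the stabilizer of a puncture in $\Mod(S)$. It acts faithfully on curves. For $n \geq 4$ all of $\Mod(S)$ does, and for $n = 3$ the kernel of the action is a Klein four group that permutes the punctures freely. Let $H\leq\Lambda$ be the image of $\Br(\pi)$. Proposition~\ref{prop:proper} and Lemma~\ref{lem:wander} apply as in the proof of Theorem~\ref{thm:main}. They give $f \in B_n$ with $\Br(\pi) \cap f\Br(\pi)f^{-1} \subseteq Z(B_n)$.

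\medskip\noindent\textbf{Case 2: $P$ is central in the monodromy group.}
Then $P$ fixes the vanishing cycles, so it is periodic. Let $N$ be the normal closure of $c_n$ in $F_n$, and let $\mathcal K$ be the intersection of the kernels of all the tuples in the orbit. We claim that $\mathcal K \subseteq N$.

Let $w \in \mathcal K$. Since $F_{n-1}$ maps isomorphically onto $F_n/N$, we can write $w = w'w''$ with $w' \in F_{n-1}$ and $w'' \in N$. For every $\phi$ in the orbit, $\phi(w'')$ is a power of $P$, so $\phi(w')$ is periodic. On the other hand, $(\nu_1,\dots,\nu_{n-1})$ is large, and its product $PT_n^{-1}$ is not periodic. So the nontrivial peripheral elements of $F_{n-1}$ have images that are not periodic. By Proposition~\ref{prop:loops}, each non-peripheral element has loxodromic image under some $\phi$ in the orbit. Hence $w' = 1$, which proves the claim.

If $f \in \Core(\Br(\pi))$, then $f_*(w)w^{-1} \in \mathcal K$ for all $w \in F_n$. So $f$ acts trivially on $F_n/N$. This quotient is the fundamental group of the $n$-punctured sphere obtained by collapsing $\partial D^2$ to a base point. The mapping class group of that pointed surface acts faithfully on it, and $B_n/Z(B_n)$ is that mapping class group \cite[Chapters 8 and 9]{FM}. Thus $f \in Z(B_n)$.
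\end{proof}

\begin{proof}[Proof of part (2) of Theorem~\ref{thm:disk}]
Up to $\Mod(\Sigma)$ there are only finitely many $n$-tuples of curves with pairwise intersection numbers at most two. So the orbit meets only finitely many conjugacy classes. Let $B'\leq B_n$ be the finite-index normal subgroup that fixes each of these classes. Conjugate tuples have the same stabilizer. Hence, as $\phi$ ranges over the orbit, there are only finitely many groups $B' \cap \Stab(\phi)$, and each is normal in $B'$. Call them $N_1,\dots,N_r$. Their intersection lies in the core.

Suppose some tuple in the orbit has $i(\nu_1,\nu_2) \leq 1$. It is fixed by the sixth power of the first half-twist. All the stabilizers are conjugate, so each $N_i$ has infinite image in $B_n/Z(B_n)$.

It remains to see that this property passes to intersections. Let $N$ and $N'$ be normal subgroups of $B'$ with infinite images. An infinite normal subgroup of a finite-index subgroup of $\Mod(S)$ contains pseudo-Anosov elements \cite{Iva}. After conjugating, we find $x \in N$ and $y \in N'$ whose images are pseudo-Anosov with no common fixed point. For large $k$ the images of $x^k$ and $y^k$ freely generate a free group. So $[x^k,y^k] \in N \cap N'$ has infinite order modulo the center.
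\end{proof}

\begin{remark}\label{rem:disconnected}
Suppose $n\geq3$ and the vanishing cycles are disconnected. Then $\phi_\pi$ is the product of two homomorphisms with commuting images, each of which kills some $\gamma_i$. A Brunnian braid is a pure braid that becomes trivial when any one strand is deleted, so it acts trivially on the quotient of $F_n$ by each $\gamma_i$. It therefore fixes both homomorphisms. The Brunnian braids form a noncentral normal subgroup of $B_n$, so $\Core(\Br(\pi))$ is not central.
\end{remark}

\subsection{Genus one}

\begin{proof}[Proof of Corollary~\ref{cor:genus-one}]
Distinct curves on the torus intersect, so the vanishing cycles are connected. No three curves on the torus have all three intersection numbers equal to two. Their classes would satisfy $v_3 = \pm v_1 \pm v_2$ and $v_1 \equiv v_2 \pmod 2$, so $v_3$ would not be primitive. The first assertion now follows from Theorem~\ref{thm:disk}.

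\step{1}{Seven or more singular fibers}
Suppose $n \geq 7$ and $I(\pi) \leq 2$. By (H1) we may assume $\nu_1 \neq \nu_2$, and we discard all but the first seven entries. Let $J \subsetneq \{1,\dots,7\}$. Then $|\tr P_J| \leq 2$. Otherwise $P_J$ is Anosov, and moving $J$ to the front and applying (H2) gives unbounded intersection numbers. By Lemma~\ref{lem:det}, all principal minors of $Q_J$ are nonnegative, so $Q_J$ is positive semidefinite. If $\tr P_J = 2$, then $\det Q_J = 1$, and by \eqref{eq:amgm} the curves indexed by $J$ all coincide.

The abelianization $\SL_2\ZZ \to \ZZ/12\ZZ$ sends each twist to $1$ and $-\Id$ to $6$. It sends the elements of trace $0$ or $\pm1$ into $\{\pm2,\pm3,\pm4\}$. Since $\nu_1 \neq \nu_2$, it follows that $R = T_1\cdots T_5$, $RT_6$ and $RT_7$ all have trace $-2$. Thus $R = -T_z^k$ for some curve $z$ and some $k \equiv -1 \pmod{12}$. Now
\[
\tr(T_z^kT_\nu) = 2 - k\,i(z,\nu)^2,
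\]
so $\nu_6 = z = \nu_7$. The same argument applies after any Hurwitz moves on the last five entries. By (H1), $\nu_3 = \dots = \nu_7 = z$. One of $\nu_1,\nu_2$, say $\nu_j$, differs from $z$. Then $J = \{j,3,\dots,7\}$ has $\tr P_J = 2 - 5\,i(z,\nu_j)^2 < -2$, a contradiction.

\step{2}{Six singular fibers}
A Hurwitz move changes $Q$ by a congruence, namely the change of basis $(e_i,e_{i+1}) \mapsto (e_{i+1} - \omega(v_i,v_{i+1})e_i,\ e_i)$. For $(\alpha,\beta,\alpha,\beta,\alpha,\beta)$, orient the curves so that $\omega(\alpha,\beta) = 1$ and list the odd indices first. Then
\[
Q = \begin{pmatrix} \Id & C \\ C^T & \Id\end{pmatrix}, \qquad
C = \frac12\begin{pmatrix} 1&1&1\\ -1&1&1\\ -1&-1&1\end{pmatrix}.
\]
The singular values of $C$ are $1,1,\frac12$. So $Q$ is positive semidefinite for this tuple and for all equivalent ones. Its $2\times2$ principal minors are $1 - i(\nu_j,\nu_k)^2/4$, and hence $I(\pi) \leq 2$.
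\end{proof}

Theorem~\ref{thm:disk} does not decide whether the core is central when $g \geq 2$ and every two entries of every tuple in the orbit meet exactly twice. The three interior curves of a lantern relation are an example of this situation.

\begin{question}\label{q:border}
Is $\Core(\Br(\pi))$ always central in this remaining case?
\end{question}

\end{document}
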